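\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of fractional symmetric self-shrinkers]{Uniqueness and Morse index of symmetric self-shrinkers for the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the radially symmetric self-shrinkers of the fractional mean curvature flow in $\R^n$: for every $m$ there is exactly one with $m$ boundary spheres, and there are no others. We prove that its Morse index equals $m$ for radial perturbations, and is of order $m^n$ for arbitrary perturbations.
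\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $s\in(0,1)$. A family of sets $E_t\subset\R^n$, with outer normal $\nu$, moves by fractional mean curvature if at each $x\in\partial E_t$
\begin{equation}\label{flow}
\partial_t x\cdot\nu=-H_s(x,E_t),\qquad
H_s(x,E):=\lim_{\eps\to0}\int_{\R^n\setminus B_\eps(x)}\frac{\chi_{\R^n\setminus E}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy .
\end{equation}
The curvature $H_s$ is the first variation of the fractional perimeter
\[
P_s(E):=\int_E\int_{\R^n\setminus E}\frac{dy\,dx}{|x-y|^{n+s}}
\]
of \cite{CRS}. Weak solutions of \eqref{flow} were constructed in \cite{I,CMP}, smooth solutions were studied in \cite{SV}, and their short-time existence was proved in \cite{JL}.

This paper concerns the solutions which shrink by homotheties. After a dilation, they have the form $E_t=\big((1+s)(T-t)\big)^{1/(1+s)}E$, where $E$ is a set of class $C^{1,1}$ such that
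\begin{equation}\label{shr}
H_s(x,E)=x\cdot\nu\qquad\text{for all }x\in\partial E .
\end{equation}
We call such a set a self-shrinker. Equation \eqref{shr} does not change if $E$ is replaced by its complement.

For the classical mean curvature flow, self-shrinkers describe the singularities \cite{H}, and the only radially symmetric one is a ball. The fractional flow has many more. Cesaroni and Novaga \cite{CN} constructed, for every $m$, a self-shrinker bounded by $m$ concentric spheres. They proved uniqueness for the annulus, $m=2$, and asked whether it holds for every $m$.

In Section \ref{sec:class} we show that it does, for all $n$ and $s$, and that no self-shrinker is bounded by an unbounded sequence of concentric spheres. This classifies the radially symmetric self-shrinkers (see Theorem \ref{thm:class}). Regularity at the origin cannot be dropped from the classification, because there is also a solution whose boundary spheres accumulate there (see Corollary \ref{cor:sing}).

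The reason for uniqueness is that the fractional perimeter of a set bounded by spheres of radii $r_1<\dots<r_m$ is a \emph{concave} function of $(r_1^{n-s},\dots,r_m^{n-s})$ when $n\ge2$, and of $(r_1,\dots,r_m)$ when $n=1$ (see Proposition \ref{prop:conc}). Convexity in the positions is a familiar route to uniqueness for particles on a line, see for instance \cite{Mc,DGP}. Here, however, the interactions between the spheres alternate in sign and cannot be treated one at a time. We handle them with an elementary inequality, Lemma \ref{lem:key}. Existence is then recovered by maximization over the radii. A maximization of this kind is used in \cite{GNT} to construct rotationally symmetric fractional minimal surfaces.

\smallskip

The second question raised in \cite{CN} is about stability, a subject developed for the classical flow in \cite{CM}. It is shown in \cite{CN} that for $m\ge2$ the Morse index with respect to radial perturbations is at least $2$, and its exact value is left open. More recently, the same authors \cite{CN2} computed the whole spectrum of the ball, $m=1$. They found that the ball is stable, modulo translations and dilations, above an explicit value of $s$ and unstable below it, and that nonradial convex self-shrinkers bifurcate at this value.

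In Section \ref{sec:stab} we prove that the radial Morse index is exactly $m$, with no kernel (see Theorem \ref{thm:index}). The instability is in fact global. Every radial set with $m$ boundary spheres lies on an ancient solution which emanates from the self-shrinker, and only the homothetic solution reaches a point before losing a sphere (see Theorem \ref{thm:dyn}). Finally, we allow arbitrary perturbations, and we show that the Morse index is then at least $(n+1)m$ and lies between two constant multiples of $m^n$ (see Theorem \ref{thm:full}).

\section{Classification of symmetric self-shrinkers}\label{sec:class}

We begin with the inequality on which the paper rests.

\begin{lemma}\label{lem:key}
Let $x_1<\dots<x_m$, $0\le f_1\le\dots\le f_m$ and $g_1\ge\dots\ge g_m\ge0$. Then for all $u\in\R^m$
\begin{equation}\label{key}
\sum_{i<j}(-1)^{j-i+1}f_i\,g_j\,\frac{(u_j-u_i)^2}{x_j-x_i}\ge0 .
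\end{equation}
If $f$ and $g$ are positive and strictly monotone, equality holds only when $u_1=\dots=u_m$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1.} We claim that
\[
S(y):=\sum_{i<j}(-1)^{j-i+1}(y_j-y_i)_+\ge0\qquad\text{for all }y\in\R^m .
\]
Since $(y_j-y_i)_+=\int_\R(\chi_{\{y_j>t\}}-\chi_{\{y_i>t\}})_+\,dt$, we may assume $y\in\{0,1\}^m$. In this case $2(y_j-y_i)_+=(y_j-y_i)^2+(y_j-y_i)$. Set $e_i=(-1)^{m-i}$, $a=\sum_ie_iy_i\in\mathbb Z$ and $b=\sum_ie_i\in\{0,1\}$. Then
\[
-\sum_{i<j}e_ie_j(y_j-y_i)^2=a^2-ab,\qquad -\sum_{i<j}e_ie_j(y_j-y_i)=(1-b)a .
\]
For the second identity, note that the coefficient of $y_j$ is $\chi_{\{j\text{ even}\}}-\chi_{\{m-j\text{ odd}\}}$, which is $0$ for odd $m$ and $e_j$ for even $m$. Hence $2S(y)=a(a\pm1)\ge0$, because $a$ is an integer. (Integrality is used in the same way to prove the hypermetric inequalities for cut metrics \cite{DL}.)

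\smallskip
\noindent{\it Step 2.} For $d>0$ and $v\in\R$ we have
\[
\frac{v^2}{d}=2\int_0^\infty\big[(v-td)_++(-v-td)_+\big]\,dt .
\]
Therefore, if $f\equiv g\equiv1$, the sum in \eqref{key} equals $2\int_0^\infty[S(u-tx)+S(-u-tx)]\,dt\ge0$.

\smallskip
\noindent{\it Step 3.} In general, set $f_0=g_{m+1}=0$. The sum in \eqref{key} equals
\[
\sum_{p<q}(f_p-f_{p-1})(g_q-g_{q+1})\sum_{p\le i<j\le q}(-1)^{j-i+1}\frac{(u_j-u_i)^2}{x_j-x_i},
\]
and each inner sum is nonnegative by Step 2. The terms with $q=p+1$ give the equality case.
\end{proof}

Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $n$ and $s$, and $X\asymp Y$ means $cY\le X\le CY$. We write $B_a$ for the ball of radius $a$ centered at the origin, and we let $\sigma$ be the measure of $\Sp$ (so $\sigma=2$ if $n=1$). For distinct $a,b>0$ we set
\[
J(a,b)=J(b,a):=\int_{\Sp}\frac{d\omega}{|ae_1-b\omega|^{n+s}} .
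\]

\begin{lemma}\label{lem:J}
For $0<a<b$ we have
\begin{equation}\label{series}
J(a,b)=\frac{\sigma}{b^{n+s}}\sum_{q\ge0}\gamma_q\Big(\frac ab\Big)^{2q},\qquad
\gamma_q:=\prod_{l=0}^{q-1}\frac{(n+s+2l)(2+s+2l)}{(n+2l)(2+2l)} .
\end{equation}
The sequence $\gamma_q$ is strictly increasing, $\gamma_q\asymp(1+q)^s$, and $J(a,b)\asymp b^{1-n}(b-a)^{-1-s}$.
\end{lemma}

\begin{proof}
By scaling let $b=1$. The function $a\mapsto\int_{\Sp}(1-2a\omega_1+a^2)^{-(n+s)/2}d\omega$ is even and holomorphic in the unit disc. By Pizzetti's classical formula, the coefficient of $a^{2q}$ in the mean of a smooth function $\varphi$ over $\partial B_a$ is $\Delta^q\varphi(0)/\prod_{l<q}(n+2l)(2+2l)$. Taking $\varphi(x)=|x-e_1|^{-n-s}$ and using $\Delta|x|^{-p}=p(p+2-n)|x|^{-p-2}$, we obtain \eqref{series}. The ratio $\gamma_{q+1}/\gamma_q$ is larger than $1$ and equals $1+s/q+O(q^{-2})$, so that $\gamma_q\asymp(1+q)^s$. The last estimate follows by comparison with the Taylor series of $(1-a^2)^{-1-s}$.
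\end{proof}

We now express curvature and perimeter in terms of the radii. Let
\[
\Cm_m:=\{r\in\R^m:\ 0<r_1<\dots<r_m\},\qquad r_0:=0,\qquad d_i:=r_i-r_{i-1}.
\]
For $r\in\Cm_m$, let $E(r):=B_{r_1}\triangle\cdots\triangle B_{r_m}$ be the bounded set whose boundary is $\bigcup_i\partial B_{r_i}$. Its outer normal on $\partial B_{r_i}$ is $(-1)^{m-i}x/|x|$. We put
\[
G_i(r):=(-1)^{m-i}H_s(r_ie_1,E(r)),\qquad P(r):=\frac{P_s(E(r))}\sigma,\qquad \kappa:=H_s(e_1,B_1)>0 .
\]
Thus \eqref{shr} becomes $G(r)=r$. For $a\ne b$, let $\Phi(a,b)$ be the integral of $|ae_1-y|^{-n-s}$ over the side of $\partial B_b$ which does not contain $ae_1$, so that $\Phi(a,b)\le C|a-b|^{-s}$. Comparing $E(r)$, or its complement, with $B_{r_i}$ we get
\begin{equation}\label{G}
G_i=\frac{\kappa}{r_i^s}+2A_i^--2A_i^+,\qquad A_i^\pm:=\sum_{\pm(j-i)>0}(-1)^{j-i+1}\Phi(r_i,r_j).
\end{equation}
Here $A_i^-$ (resp. $A_i^+$) is the integral of $|r_ie_1-y|^{-n-s}$ over the second, fourth, \dots\ shell met when moving inwards (resp. outwards) from $\partial B_{r_i}$. In particular $A_1^-=A_m^+=0$ and
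\begin{equation}\label{A}
0\le A_i^-\le Cd_i^{-s},\qquad 0\le A_i^+\le Cd_{i+1}^{-s}.
\end{equation}
Moreover, $G$ is smooth and homogeneous of degree $-s$, so that
\begin{equation}\label{DG}
\partial_jG_i=2(-1)^{j-i+1}r_j^{n-1}J(r_i,r_j)\quad(j\ne i),\qquad \sum_jr_j\,\partial_jG_i=-sG_i .
\end{equation}

For $0\le a\le b$ let $I(a,b):=\sigma^{-1}\int_{B_a}\int_{\R^n\setminus B_b}|x-y|^{-n-s}dy\,dx$. This function is continuous, and $I(a,a)=\kappa a^{n-s}/(n-s)$ by the first variation formula for the ball. Inserting $\chi_{E(r)}=\sum_i(-1)^{m-i}\chi_{B_{r_i}}$ in $P_s(E)=\frac12\iint(\chi_E(x)-\chi_E(y))^2|x-y|^{-n-s}$, and then differentiating, we find
\begin{equation}\label{P}
P(r)=\sum_iI(r_i,r_i)+2\sum_{i<j}(-1)^{j-i}I(r_i,r_j),\qquad \partial_iP=r_i^{n-1}G_i .
\end{equation}
Hence $E(r)$ is a self-shrinker if and only if $r$ is a critical point of
\[
F(r):=P(r)-\frac1{n+1}\sum_ir_i^{n+1}.
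\]

Since $P_s(E\triangle E')\le P_s(E)+P_s(E')$, the function $P$ is \emph{subadditive}: if the radii of $r$ are split into two lists $r'$ and $r''$, then $P(r)\le P(r')+P(r'')$. Integrating $\operatorname{dist}(x,\partial B_a\cup\partial B_b)^{-s}$ over an annulus, and then using subadditivity and H\"older's inequality, we also get
\begin{equation}\label{Pbound}
P_s(B_b\setminus B_a)\le Cb^{n-1}(b-a)^{1-s},\qquad P(r)\le Cm^sr_m^{n-s}\quad\text{for }r\in\Cm_m .
\end{equation}

\begin{proposition}\label{prop:conc}
\begin{enumerate}
\item[(i)] Let $n\ge2$. For all $r\in\Cm_m$ and $u\in\R^m$,
\[
Q_r(u):=2\sum_{i<j}(-1)^{j-i+1}(r_ir_j)^nJ(r_i,r_j)(u_j-u_i)^2\ge0,
\]
with equality only for constant $u$. The function $P$ is concave in the variables $z_i=r_i^{n-s}$.
\item[(ii)] Let $n=1$. The fractional perimeter of $(x_1,x_2)\cup\dots\cup(x_{2m-1},x_{2m})$ is a concave function of $x_1<\dots<x_{2m}$, and its Hessian vanishes only on constant vectors. In particular $D^2P<0$ on $\Cm_m$.
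\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\beta_q:=\gamma_q-\gamma_{q-1}>0$, with $\gamma_{-1}:=0$. Multiplying \eqref{series} by $1-a^2/b^2$ we get
\begin{equation}\label{fact}
(ab)^nJ(a,b)=\sigma\sum_{q\ge0}\beta_q\,\frac{a^{n-2+2q}\,b^{-s-2q}}{a^{-2}-b^{-2}}\qquad\text{for }a<b.
\end{equation}
For each $q$ we apply Lemma \ref{lem:key} with $x_i=-r_i^{-2}$, $f_i=r_i^{n-2+2q}$ and $g_i=r_i^{-s-2q}$. This gives $Q_r\ge0$, and any $q\ge1$ gives the equality case.

As a function of $z$, $P$ is homogeneous of degree one, so that $\sum_jz_j\partial_{z_i}\partial_{z_j}P=0$. Therefore, by \eqref{DG} and \eqref{P},
\[
\sum_{i,j}z_iz_j\,\partial_{z_i}\partial_{z_j}P\,u_iu_j=-\sum_{i<j}z_iz_j\,\partial_{z_i}\partial_{z_j}P\,(u_j-u_i)^2=-\frac{Q_r(u)}{(n-s)^2}\le0 .
\]

(ii) By direct integration, the perimeter equals $\frac{2}{s(1-s)}\sum_{i<j}(-1)^{j-i+1}(x_j-x_i)^{1-s}$. Its Hessian in the direction $v$ is
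\[
-2\sum_{i<j}(-1)^{j-i+1}\frac{(v_j-v_i)^2}{(x_j-x_i)^{1+s}}
=-\frac{2}{\Gamma(s)}\int_0^\infty t^{s-1}\sum_{i<j}(-1)^{j-i+1}e^{tx_i}e^{-tx_j}\frac{(v_j-v_i)^2}{x_j-x_i}\,dt,
\]
and Lemma \ref{lem:key} applies for each $t>0$. Finally, $2P$ is the restriction of this function to the symmetric configurations, whose nonzero tangent vectors are not constant.
\end{proof}

\begin{theorem}\label{thm:class}
Let $n\ge1$ and $s\in(0,1)$. For every $m\ge1$ there is exactly one $\bar r\in\Cm_m$ such that $E_m:=E(\bar r)$ is a self-shrinker, and $\bar r$ maximizes $F$ on $\Cm_m$. Every radially symmetric self-shrinker with nonempty boundary is one of the sets $E_m$ or the complement of one of them.
\end{theorem}

\begin{proof}
\noindent{\it Step 1. Existence.} By \eqref{P} and \eqref{Pbound}, $F$ extends continuously to $\overline{\Cm_m}$ and tends to $-\infty$ at infinity. Let $F_m$ be its maximum, and let $F_0:=0$. We show by induction that $F_m>F_{m-1}$ and that $F_m$ is attained in $\Cm_m$.

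Take a maximum point in $\Cm_{m-1}$ (the empty list if $m=1$) and add a small radius $\eps$. By \eqref{P}, $F$ increases by $\kappa\eps^{n-s}/(n-s)+O(\eps^n)$, hence $F_m>F_{m-1}$. On the other hand, if $r\in\partial\Cm_m$, we can delete the zero radii and the pairs of equal radii. This leaves $P$ unchanged and does not decrease $F$. Thus $F(r)\le F_{m'}\le F_{m-1}$ for some $m'<m$, and the maximum is attained in $\Cm_m$.

\smallskip
\noindent{\it Step 2. Uniqueness.} Let $z_i=r_i^{n-s}$ if $n\ge2$, and $z_i=r_i$ if $n=1$. The variable $z$ ranges over the convex set $\Cm_m$. The function $P$ is concave in $z$ by Proposition \ref{prop:conc}, while $\sum_ir_i^{n+1}$ is strictly convex in $z$. Hence $F$ has at most one critical point.

\smallskip
\noindent{\it Step 3. The number of spheres is finite.} The boundary of a radially symmetric set of class $C^{1,1}$ is a locally finite union of spheres, with radii $0<r_1<r_2<\dots$ If there are infinitely many, then $r_i\to\infty$. In both cases \eqref{shr} reads $G_i=r_i$, with $G_i$ given by \eqref{G}. Let $r^{(k)}:=(r_1,\dots,r_k)$ and
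\begin{equation}\label{Pi}
\Pi_k:=(n-s)P(r^{(k)})-\sum_{i\le k}r_i^{n+1},\qquad \Pi_0:=0 .
\end{equation}
By \eqref{P} and homogeneity, $\Pi_k=\sum_{i\le k}r_i^n\big(G_i(r^{(k)})-G_i(r)\big)$. Using \eqref{G}, and integrating \eqref{series} over the shells outside $B_{r_{k+1}}$, we obtain
\begin{equation}\label{Pi2}
\begin{aligned}
\Pi_k&=2\sum_{i\le k}\sum_{j>k}(-1)^{j-i+1}r_i^n\Phi(r_i,r_j)\\
&=2\sigma\sum_{q\ge0}\frac{\gamma_q}{s+2q}\Big(\sum_{i\le k}(-1)^{k-i}r_i^{n+2q}\Big)\Big(\sum_{j>k}(-1)^{j-k-1}r_j^{-s-2q}\Big).
\end{aligned}
\end{equation}
Both brackets are alternating sums of decreasing terms, so $\Pi_k\ge0$. By subadditivity,
\[
\sum_{i\le k}r_i^{n+1}\le(n-s)P(r^{(k)})\le\kappa\sum_{i\le k}r_i^{n-s}\qquad\text{for all }k,
\]
which is impossible if $r_i\to\infty$.
\end{proof}

\begin{remark}
For $n=1$ the symmetry assumption is not needed among bounded sets. Indeed, the endpoints of a self-shrinker form a critical point of $P_s-\frac12\sum_ix_i^2$, which is strictly concave by Proposition \ref{prop:conc}(ii).
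\end{remark}

Integrating the kernel along the flat directions, we see that the curvature of $\R^{n-k}\times E$ is a fixed positive multiple of the curvature of $E\subset\R^k$. Hence the cylindrical examples of \cite{CN} are also unique.

\begin{corollary}
Let $1\le k<n$ and $m\ge1$. Up to complements, there is exactly one self-shrinker $\R^{n-k}\times E$ such that $E\subset\R^k$ is radially symmetric with $m$ boundary spheres. There is none with infinitely many.
\end{corollary}

Next we estimate the spacing of the spheres, with constants independent of $m$.

\begin{proposition}\label{prop:space}
Let $r_1<\dots<r_m$ be the radii of $E_m$, and let $\eta_i:=\log(r_{i+1}/r_i)$. Then:
\begin{enumerate}
\item[(i)] $d_i\ge c\,r_i^{2/(1-s)}$ and $r_i\le C(m+1-i)^{-(1-s)/(1+s)}$ for all $i$;
\item[(ii)] $\eta_i\ge c/m$ for all $i<m$;
\item[(iii)] if $m\ge C$, then $\eta_i\le C/m$ for at least $cm$ indices $i$.
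\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $r'$ be obtained by deleting $r_{i-1}$ and $r_i$ (only $r_1$ if $i=1$). Since $F_m$ increases with $m$, subadditivity and \eqref{Pbound} give
\[
F(r')\le F(r)\le F(r')+Cr_i^{n-1}d_i^{1-s}-\frac{r_i^{n+1}}{n+1},
\]
which is the first bound. It implies $\int_{r_{j-1}}^{r_j}\max\{t,r_i\}^{-2/(1-s)}dt\ge c$ for all $j\ge i$. Summing over $j$ we get $m+1-i\le Cr_i^{-(1+s)/(1-s)}$.

(ii) Let $\eta=\eta_p$ be the smallest of the $\eta_i$, and let $R=r_p$. We may assume that $\eta$ is smaller than a suitable constant. Bounding each bracket in \eqref{Pi2} by its first term, we get
\begin{equation}\label{Piup}
\Pi_j\le2r_j^n\Phi(r_j,r_{j+1})\le Cr_j^{n-s}\eta_j^{-s}\qquad\text{for }1\le j<m .
\end{equation}
For $k=p$, the minimality of $\eta$ shows that the two brackets are at least $r_p^{n+2q}(1-e^{-(n+2q)\eta})$ and $r_{p+1}^{-s-2q}(1-e^{-(s+2q)\eta})$. Keeping only the terms with $1/\eta\le q\le2/\eta$, we find
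\[
\Pi_p\ge\Theta:=cR^{n-s}\eta^{-s}.
\]
By \eqref{Pi} and subadditivity, $\Pi_{p-1}\ge\Pi_p-\kappa R^{n-s}\ge\frac34\Theta$, as $\eta$ is small.

Let $k\ge0$ be the largest index below $p$ with $\Pi_k<\Theta/2$, so that $k\le p-2$. By \eqref{Piup} we have $\eta_j\le C\eta$ for $k<j\le p$. Hence, for $k+2\le j\le p$, subadditivity and \eqref{Pbound} yield
\[
\Pi_j-\Pi_{j-2}\le Cr_j^{n-1}d_j^{1-s}\le CR^{n-s}\eta_{j-1}^{1-s}\le C\eta\,\Theta .
\]
Summing over $j=k+2,k+4,\dots$, up to $p-1$ or $p$, we conclude that $\Theta/4\le Cm\eta\,\Theta$.

(iii) Let $k=\lfloor m/2\rfloor$, $R=r_{k+1}$ and $r''=(r_{k+1},\dots,r_m)$. By (i), $kR^{1+s}\le Ck^s$. For $\theta\in(0,1)$ define $\rho\in\Cm_k$ by $\rho_i=i\theta R/k$. The set $E(\rho)$ fills at least half of $B_{\theta R}$, and each of its points is within distance $2\theta R/k$ of a ball of radius $\theta R/(2k)$ in the complement. Thus $P(\rho)\ge ck^s(\theta R)^{n-s}$.

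In formula \eqref{P} for $P(\rho,r'')$, the terms which couple $\rho$ with $r''$ add up to $-2/\sigma$ times the interaction of $E(\rho)$ with a subset of $\R^n\setminus B_R$. Their sum is therefore at least $-2I(\theta R,\theta R)$. Since $F(\rho,r'')\le F(r)\le P(r^{(k)})+F(r'')$, we obtain
\[
P(r^{(k)})\ge(\theta R)^{n-s}\big(ck^s-C-C\theta^{1+s}k^s\big).
\]
Fixing $\theta$ small, we get $P(r^{(k)})\ge ck^sR^{n-s}$ for large $m$.

Now let $N$ be the number of radii in $(\beta R,R)$, where $\beta\in(0,1)$. By subadditivity and \eqref{Pbound},
\[
P(r^{(k)})\le Ck^s(\beta R)^{n-s}+CN^sR^{n-s}.
\]
Fixing $\beta$ small, we deduce that $N\ge cm$. The $N$ corresponding numbers $\eta_i$ add up to at most $\log(1/\beta)$, so at least half of them do not exceed $C/m$.
\end{proof}

\begin{corollary}\label{cor:sing}
There is a strictly decreasing sequence $\rho_j\to0$ such that $\bigcup_{l\ge1}(B_{\rho_{2l-1}}\setminus B_{\rho_{2l}})$ satisfies \eqref{shr} at all its boundary points other than the origin.
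\end{corollary}

\begin{proof}
Let $\rho^m_1>\rho^m_2>\dots$ be the radii of $E_m$. By Proposition \ref{prop:space}(i), along a subsequence $\rho_j^m\to\rho_j$ for each $j$. Moreover $\rho_j\to0$ and $\rho_j-\rho_{j+1}\ge c\rho_j^{2/(1-s)}$. From $G(r)=r$, \eqref{G} and \eqref{A} we get
\[
(\rho^m_1)^{1+s}\ge\kappa,\qquad \kappa(\rho^m_{j+1})^{-s}\le\rho^m_{j+1}+C(\rho^m_j-\rho^m_{j+1})^{-s}.
\]
By induction all the $\rho_j$ are positive, and hence distinct. We can pass to the limit in \eqref{G} at the radius $\rho_j^m$, because the tail of $A^-$ starting from $\rho^m_l$ is at most $\Phi(\rho^m_j,\rho^m_l)$, which is small for large $l$ uniformly in $m$.
\end{proof}

\section{Stability}\label{sec:stab}

Self-shrinkers are the equilibria of the rescaled flow
\begin{equation}\label{resc}
\partial_\tau x\cdot\nu=-H_s(x,E)+x\cdot\nu ,
\end{equation}
which for the sets $E(r)$ is the system
\begin{equation}\label{syst}
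\frac{dr}{d\tau}=r-G(r).
\end{equation}
As in \cite{CN}, the Morse index of an equilibrium is the number of positive eigenvalues of the linearization. For \eqref{syst} this is the matrix $L_0:=\mathrm{Id}-DG(\bar r)$, which by \eqref{DG} is symmetric for the scalar product $\langle v,w\rangle:=\sum_i\bar r_i^{\,n-1}v_iw_i$.

\begin{theorem}\label{thm:index}
For all $n\ge1$, $s\in(0,1)$ and $m\ge1$, the equilibrium $\bar r$ of \eqref{syst} is nondegenerate and has Morse index $m$. More precisely, all the eigenvalues of $L_0$ are larger than $1$. If $n\ge2$, the smallest one is $1+s$, it is simple, and its eigenvector is $\bar r$.
\end{theorem}

\begin{proof}
If $n=1$, then $DG=D^2P<0$ by Proposition \ref{prop:conc}(ii). If $n\ge2$, write $v_i=\bar r_iu_i$. By \eqref{DG} and $G(\bar r)=\bar r$,
\[
(L_0v)_i=(1+s)v_i+\sum_{j\ne i}\bar r_j\,\partial_jG_i(\bar r)\,(u_i-u_j).
\]
Hence $\langle L_0v,v\rangle=(1+s)\langle v,v\rangle+Q_{\bar r}(u)$, and we conclude by Proposition \ref{prop:conc}(i).
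\end{proof}

We turn to the global behavior of the original flow \eqref{flow}, which for the sets $E(r)$ is the system $\dot r=-G(r)$ in $\Cm_m$. We set $\delta(r):=\min_id_i$.

\begin{lemma}\label{lem:life}
If $r:[0,T)\to\Cm_m$ solves $\dot r=-G(r)$, then $T\le C_m\,\delta(r(0))^{1+s}$, where $C_m$ depends only on $n$, $s$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{G} and \eqref{A}, every gap satisfies
\begin{equation}\label{gap}
\dot d_i\ge-\kappa r_i^{-s}-2A_i^--2A_{i-1}^+\ge-Cd_i^{-s}\qquad(A_0^+:=0).
\end{equation}
Let $\Lambda\ge4m$ be a large constant and $\delta=\delta(r(0))$. By the pigeonhole principle there is $D\in\{\delta,\Lambda\delta,\dots,\Lambda^{m-1}\delta\}$ such that no $d_i(0)$ lies in $(D,\Lambda D]$. Let $d_{p+1},\dots,d_q$, with $0\le p<q\le m$, be a maximal string of gaps which are at most $D$ at time $0$. By \eqref{gap}, the adjacent gaps $d_p$ and $d_{q+1}$, when they exist, stay above $\Lambda D/2$ for $t\le t_1:=c(\Lambda D)^{1+s}$.

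Let $w:=r_q-r_p$, so that $w(0)\le mD$. We claim that, whenever $t\le t_1$ and $w\le mD$,
\begin{equation}\label{width}
\dot w\le-cw^{-s}+C(\Lambda D)^{-s}.
\end{equation}
If $p=0$, then $\dot w=-G_q\le-\kappa w^{-s}+2A_q^+$, and the claim follows. If $p\ge1$, then \eqref{G}, \eqref{A} and $r_p\ge d_p$ give
\[
\dot w\le-2(A_q^-+A_p^+)+C(\Lambda D)^{-s}.
\]
Since $2w\le d_p\le r_p$, Lemma \ref{lem:J} shows that $\rho^{n-1}J(a,\rho)\ge cw^{-1-s}$ for $a\in\{r_p,r_q\}$ and $\rho\in(r_p-w,r_q)$. If $q-p$ is even, each shell between $r_p$ and $r_q$ contributes to $A_q^-$ or to $A_p^+$. If $q-p$ is odd, the shell between $r_p-w$ and $r_p$ contributes to $A_q^-$. In both cases $A_q^-+A_p^+\ge cw^{-s}$, and \eqref{width} is proved.

For $\Lambda$ large, depending on $m$, \eqref{width} implies $\dot w\le-\frac c2w^{-s}$. So $w$ decreases, and since it stays positive we get $\min\{T,t_1\}\le C(mD)^{1+s}$. For $\Lambda$ large the right-hand side is less than $t_1$. Hence $T\le C(m\Lambda^{m-1}\delta)^{1+s}$.
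\end{proof}

\begin{theorem}\label{thm:dyn}
Every maximal solution of $\dot r=-G(r)$ in $\Cm_m$ is defined on an interval $(-\infty,T)$ with $T<\infty$. Setting $\lambda(t):=\big((1+s)(T-t)\big)^{1/(1+s)}$, we have:
\begin{enumerate}
\item[(i)] $|G(r(t))|\le C_m\lambda(t)^{-s}$ for all $t<T$;
\item[(ii)] $r(t)/\lambda(t)\to\bar r$ as $t\to-\infty$;
\item[(iii)] either $r(t)=\lambda(t)\bar r$ for all $t$, or $\lim_{t\to T}r_m(t)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:life}, applied from time $t$ on, $T$ is finite and $\delta(r(t))\ge\lambda(t)/C_m$. Then \eqref{G} and \eqref{A} give (i). Integrating (i), we see that $r(t)$ has a limit $r(T)$ as $t\to T$, and that $|r(t)-r(T)|\le C_m\lambda(t)$. Thus the solution cannot leave the compact subsets of $\Cm_m$ in finite backward time, and it is defined on $(-\infty,T)$.

As a function of $\tau=-\log\lambda\in\R$, the vector $\rho:=r/\lambda$ solves \eqref{syst}, and
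\[
\frac{d}{d\tau}F(\rho)=-\sum_i\rho_i^{n-1}\big(G_i(\rho)-\rho_i\big)^2 .
\]
For $\tau\le0$, the bounds above keep $\rho$ in a compact subset of $\Cm_m$. By LaSalle's principle, its limit points as $\tau\to-\infty$ are equilibria, and (ii) follows from Theorem \ref{thm:class}. If $r_m(T)=0$, then $\rho$ stays in a compact set for all $\tau$, and so $\rho\to\bar r$ also as $\tau\to+\infty$. The monotone function $F(\rho)$ is then constant, which forces $\rho\equiv\bar r$.
\end{proof}

Finally we consider perturbations without symmetry. Let $n\ge2$. By the formula for the variation of $H_s$ (see \cite[Section 6]{FFMMM} and \cite[Section 2]{CN2}), the linearization of \eqref{resc} at $E_m$, acting on normal displacements $f:\partial E_m\to\R$, is
\begin{equation}\label{L}
Lf(x)=f(x)-2\,\mathrm{PV}\!\int_{\partial E_m}\frac{f(x)-f(y)}{|x-y|^{n+s}}\,dy+f(x)\int_{\partial E_m}\frac{|\nu(x)-\nu(y)|^2}{|x-y|^{n+s}}\,dy .
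\end{equation}
We used here that $x$ is normal to $\partial E_m$, so that the variation of $x\cdot\nu$ is $f$. For $n=1$, the linearization is the $2m\times2m$ matrix $L=\mathrm{Id}-D^2P_s$, acting on the displacements of the endpoints. We denote by $\Ind(E_m)$ the number of positive eigenvalues of $L$, counted with multiplicity.

\begin{theorem}\label{thm:full}
For all $n\ge1$, $s\in(0,1)$ and $m\ge1$ we have
\[
\max\{(n+1)m,\ c\,m^n\}\le\Ind(E_m)\le C\,m^n,
\]
where $c,C>0$ depend only on $n$ and $s$. If $n=1$, then $\Ind(E_m)=2m$.
\end{theorem}

\begin{proof}
For $n=1$ we have $L\ge\mathrm{Id}$ by Proposition \ref{prop:conc}(ii). Let then $n\ge2$, and write $r$ for $\bar r$.

\smallskip
\noindent{\it Step 1. Separation of variables.} Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$, and recall that $\sum_{\ell\le t}\dim\mathcal H_\ell\asymp(1+t)^{n-1}$. For $Y\in\mathcal H_\ell$ and $\theta\in\Sp$ we have
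\[
2\,\mathrm{PV}\!\int_{\Sp}\frac{Y(\theta)-Y(\omega)}{|\theta-\omega|^{n+s}}\,d\omega=\mu_\ell Y(\theta),\qquad
\int_{\Sp}\frac{Y(\omega)\,d\omega}{|a\theta-b\omega|^{n+s}}=J_\ell(a,b)Y(\theta).
\]
Here $\mu_0=0$, $\mu_1=\int_{\Sp}|e_1-\omega|^{2-n-s}d\omega$, and $\mu_\ell\asymp\ell^{1+s}$ for $\ell\ge1$ (see \cite[Section 2]{FFMMM} and \cite[Section 2]{CN2}). By the Funk--Hecke formula, $J_0=J$, $|J_\ell|\le J$, and $J_1(a,b)=\int_{\Sp}\omega_1|ae_1-b\omega|^{-n-s}d\omega$.

On the functions which equal $(-1)^{m-i}v_iY(x/|x|)$ on $\partial B_{r_i}$, the operator \eqref{L} acts as the matrix
\begin{equation}\label{Ll}
(L_\ell v)_i=v_i-\frac{\mu_\ell-\mu_1}{r_i^{1+s}}\,v_i+2\sum_{j\ne i}(-1)^{j-i+1}r_j^{n-1}\big(J_1(r_i,r_j)v_i-J_\ell(r_i,r_j)v_j\big).
\end{equation}
This matrix is symmetric for $\langle\cdot,\cdot\rangle$, and for $\ell=0$ it is the matrix $L_0$ of Theorem \ref{thm:index}. If $N_\ell\le m$ is the number of its positive eigenvalues, then $\Ind(E_m)=\sum_\ell N_\ell\dim\mathcal H_\ell$.

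\smallskip
\noindent{\it Step 2. Degrees $0$ and $1$.} We know that $N_0=m$. By \eqref{Ll},
\[
\langle L_1v,v\rangle=\langle v,v\rangle+2\sum_{i<j}(-1)^{j-i+1}(r_ir_j)^{n-1}J_1(r_i,r_j)(v_j-v_i)^2 .
\]
An integration by parts in the variable $\omega_1$ shows that $J_1(a,b)=c\,ab\,\tilde J(a,b)$, where $\tilde J$ is the function $J$ in dimension $n+2$. Hence, by \eqref{fact} in that dimension,
\[
(ab)^{n-1}J_1(a,b)=\sum_{q\ge0}\tilde\beta_q\,\frac{a^{n-2+2q}\,b^{-2-s-2q}}{a^{-2}-b^{-2}}\qquad\text{for }a<b,
\]
with $\tilde\beta_q>0$. Lemma \ref{lem:key} gives $L_1\ge\mathrm{Id}$. Therefore $N_1=m$ and $\Ind(E_m)\ge(n+1)m$.

\smallskip
\noindent{\it Step 3. Upper bound.} By Sylvester's law of inertia, $N_\ell$ is also the number of positive eigenvalues of the symmetric matrix
\[
M^\ell_{ij}:=r_i^{(n+s)/2}\,(L_\ell)_{ij}\,r_j^{-(n-2-s)/2}.
\]
Let $h_{ij}:=|\log(r_i/r_j)|$ and $\phi(h):=\sigma\sum_q\gamma_qe^{-(s+2q)h}$. The function $\phi$ is decreasing, and $\phi(h)\le Ch^{-1-s}$ for all $h>0$. By \eqref{series} and \eqref{Ll}, we have $|M^\ell_{ij}|\le2\phi(h_{ij})$ for $i\ne j$, and $M^\ell_{ii}=b_i-\mu_\ell$ with $b_i:=r_i^{1+s}(L_0)_{ii}$. By \eqref{DG},
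\begin{equation}\label{b}
b_i=(1+s)r_i^{1+s}+2\sum_{j>i}(-1)^{j-i+1}\phi(h_{ij})+2\sum_{j<i}(-1)^{j-i+1}e^{-(n-s)h_{ij}}\phi(h_{ij}).
\end{equation}
Proposition \ref{prop:space} gives $r_i\le C$ and $h_{ij}\ge c|i-j|/m$. It follows that $b_i+\sum_{j\ne i}|M^\ell_{ij}|\le Cm^{1+s}$, and by Gershgorin's theorem
\begin{equation}\label{ger}
M^\ell\le(Cm^{1+s}-\mu_\ell)\,\mathrm{Id}.
\end{equation}
Hence $N_\ell=0$ for $\ell\ge Cm$, and $\Ind(E_m)\le Cm^n$.

\smallskip
\noindent{\it Step 4. Lower bound.} By Step 2 we may assume that $m$ is large. Both sums in \eqref{b} are alternating with decreasing terms, so $b_i\ge0$ for all $i$. If $\eta_i\le C/m$, then Proposition \ref{prop:space}(ii) gives
\[
b_i\ge2\big(\phi(\eta_i)-\phi(\eta_i+c/m)\big)\ge2\sigma\sum_{q=m}^{2m}\gamma_qe^{-(s+2q)C/m}\big(1-e^{-(s+2q)c/m}\big)\ge c'm^{1+s}.
\]
By Proposition \ref{prop:space}(iii) this holds for at least $cm$ indices. Thus there is $c_0=c_0(n,s)>0$ such that
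\[
\operatorname{tr}M^\ell=\sum_ib_i-m\mu_\ell\ge c\,m^{2+s}\qquad\text{for all }\ell\le c_0m .
\]
On the other hand, $\operatorname{tr}M^\ell\le CN_\ell\,m^{1+s}$ by \eqref{ger}. So $N_\ell\ge cm$ for all $\ell\le c_0m$, and $\Ind(E_m)\ge cm^n$.
\end{proof}

\begin{remark}
For $n\ge2$, Theorem \ref{thm:full} gives the order of growth of $\Ind(E_m)$ but not its exact value. This value depends on $s$ already for the ball, whose index tends to infinity as $s\to0$ by \cite{CN2}. We do not know whether $\Ind(E_m)/m^n$ converges as $m\to\infty$, or whether the singular self-shrinker of Corollary \ref{cor:sing} is unique.
\end{remark}

\end{document}
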